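# A short proof of the subcritical phase diagram for a copolymer in an emulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main results of den Hollander and Pétrélis on the copolymer in an emulsion below the percolation threshold. After a Legendre transform, each free energy is the zero of a decreasing function of one variable. One comparison between these zeros then gives the critical curves and the orders of the transitions. The method also answers several questions left open in their paper.

## 1. Setting and results

### The model

We start, as [HP] does, from the variational description of the free energy in [HW]. The facts in this subsection are the only results about the model that we import.

Monomers $\omega_i\in\{A,B\}$ are i.i.d. and uniform. Paths are self-avoiding and take steps U (up), D (down) and R (right). The interaction parameters satisfy $\alpha\ge|\beta|$. We use the coordinates $(r,\beta)$, where
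$$r=\alpha-\beta\ge0,\qquad s=r/2,\qquad \beta\ge -s .$$

**One interface.** The closed lower half-plane is water and the rest is oil. The energy $H(\pi)$ is the sum of $\alpha1_{\{\omega_i=A\}}-\beta1_{\{\omega_i=B\}}$ over the steps $i$ of $\pi$ that lie in water. Let $Z_{n,m}=\sum e^{-H(\pi)}$, summed over $n$-step paths from $(0,0)$ to $(m,0)$, and put
$$\phi(\mu)=\phi(r,\beta;\mu)=\lim_{L\to\infty}\frac1{\mu L}\,\mathbb E\log Z_{\mu L,L},\qquad\mu\ge1 .$$
Let $\hat\kappa(\mu)$ be the same limit with $H=0$. For $a\ge1+b$, let $\kappa(a,b)$ be the entropy per step of $aL$-step paths from $(0,0)$ to $(bL,L)$ with heights in $(-L,L]$. Lengths are rounded to admissible integers. For pieces of zero width, $\kappa(a,0)=\hat\kappa(\infty)=\phi(\infty)=0$.

**Two blocks.** The free energies for crossing a $k$-block next to an $l$-block are [HW, §2.2]
$$\psi_{AA}(a)=\kappa(a,1),\qquad\psi_{BB}(a)=\kappa(a,1)-s,$$
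$$a\psi_{BA}(a)=\sup_{0\le b\le1,\ c\ge b,\ a-c\ge2-b}\big\{c\,\phi(c/b)+(a-c)[\kappa(a-c,1-b)-s]\big\}.\tag{1}$$
Omitting $s$ in (1) gives $\psi_{AB}$. Replacing $\phi$ by $\hat\kappa$ in (1) defines $\psi^{\hat\kappa}_{BA}$.

**The emulsion.** Blocks correspond to the edges of the oriented square lattice. They are independently $A$ (oil) with probability $p$ and $B$ (water) with probability $q=1-p$. A step of an oriented path has type $kl$ if it uses a $k$-edge and the other outgoing edge is an $l$-edge.

Let $\mathcal R$ be the closure of the set of limit points of the type frequencies $(\rho_{kl})$ along infinite oriented paths from the origin. This compact set is almost surely non-random. The free energy is [HW, Theorem 1.3.1]
$$f=\sup_{\rho\in\mathcal R}\ \sup_{a_{kl}\ge2}\ \frac{\sum\rho_{kl}a_{kl}\psi_{kl}(a_{kl})}{\sum\rho_{kl}a_{kl}}.\tag{2}$$
Write $\rho_A=\rho_{AA}+\rho_{AB}$ and
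$$\rho^*=\max_{\mathcal R}\rho_A,\qquad \eta=\max\{\rho_{BA}:\rho\in\mathcal R,\ \rho_A=\rho^*\}.$$
Throughout, $0<p<p_c$, where $p_c$ is the oriented bond percolation threshold. Thus $0<\rho^*<1$ [HW, §3.2].

**The phases.** Following [HP], define $f_{\mathcal D_1}(r)$, $f_{\mathcal D_2}(r)$ and $f_{\mathcal L_1}(r,\beta)$ by replacing $(\psi_{AB},\psi_{BA})$ in (2) with
$$(\psi_{AA},\psi_{BB}),\qquad(\psi_{AA},\psi^{\hat\kappa}_{BA}),\qquad(\psi_{AA},\psi_{BA}),$$
respectively. In the first case also fix $\rho_A=\rho^*$. The phases are
$$\mathcal D_1=\{f=f_{\mathcal D_1}\},\qquad \mathcal D_2=\{f_{\mathcal D_1}<f=f_{\mathcal D_2}\},$$
$$\mathcal L_1=\{f_{\mathcal D_2}<f=f_{\mathcal L_1}\},\qquad \mathcal L_2=\{f_{\mathcal L_1}<f\}.$$

### Results

We write $X\asymp Y$ if $X=CY$ with $C$ between two positive constants, locally in the variables concerned. In particular, $X$ and $Y$ then have the same sign.

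**Theorem 1 (phase diagram).** There are $\alpha^*\in(0,\infty)$ and functions $\beta_c,\beta_\ell:[0,\infty)\to(0,\infty)$ with the following properties.

(a) $\mathcal D_1=\{r\le\alpha^*,\ \beta\le\beta_c(r)\}$ and $\mathcal D_2=\{r>\alpha^*,\ \beta\le\beta_c(r)\}$. On these sets $f$ depends only on $r$.

(b) $\beta_c(r)\ge\log(1+\sqrt{1-e^{-r}})$.

(c) $\beta_c$ is upper semicontinuous, and its restriction to $[0,\alpha^*]$ is continuous.

(d) $\beta_\ell$ is continuous, $\beta_\ell(0)=\beta_c(0)$, and $\beta_\ell(r)>\beta_c(r)$ for $r>0$. For $r>0$, the phase $\mathcal L_1$ is given by $\beta_c(r)<\beta\le\beta_\ell(r)$, and $\mathcal L_2$ by $\beta>\beta_\ell(r)$.

**Theorem 2 (orders and smoothness).** In (a)–(c), $\delta\downarrow0$.

(a) $f_{\mathcal D_1}$ is analytic, and $f_{\mathcal D_2}(\alpha^*+\delta)-f_{\mathcal D_1}(\alpha^*+\delta)\asymp\delta^2$. The same holds with $f_{\mathcal D_1}$ replaced by its quadratic Taylor polynomial at $\alpha^*$.

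(b) For fixed $r\in[0,\alpha^*)$, $\ f_{\mathcal L_1}(r,\beta_c(r)+\delta)-f_{\mathcal D_1}(r)\asymp\delta^2$.

(c) For fixed $r>\alpha^*$ there is $C>0$ such that
$$f_{\mathcal L_1}(r,\beta_c(r)+\delta)-f_{\mathcal D_2}(r)\ge C\,[\phi(r,\beta_c(r)+\delta;\mu_r)-\hat\kappa(\mu_r)].$$
Here $\mu_r=1+1/\sinh f_{\mathcal D_2}(r)$, which is the optimal ratio $c/b$ in the definition of $f_{\mathcal D_2}$.

(d) Assume, as in [HP, §4.3.1], that throughout $\mathcal D_2$ the outer supremum in (2) is attained with $\rho_A=\rho^*$ and $\rho_{BA}=\eta$. Then $f$ is analytic in the interior of $\mathcal D_2$.

**Theorem 3.** The function $\beta_c$ is continuous on all of $[0,\infty)$.

### Previous work and what is new

The model and its first critical curve are due to den Hollander and Whittington [HW]. The four-phase picture is due to den Hollander and Pétrélis [HP], whose proof is the only one I know. Their later paper [HP2] treats a related model under additional hypotheses.

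Theorem 1 contains what is proved in the two critical-curve theorems of [HP, §1.5.1]. Their curves $\beta_c^1$ and $\beta_c^2$ are the restrictions of $\beta_c$ to $[0,\alpha^*]$ and $(\alpha^*,\infty)$. Theorem 2 contains the theorems of [HP, §§1.5.2–1.5.3]. Three points of wording in [HP] need comment.

- They call $\beta_c^2$ "lower semi-continuous", but the inequality they prove is upper semicontinuity. Theorem 3 covers both readings. Its proof, in Section 6, is used nowhere else.
- Their interval $[\beta_c^2,\beta_c^2+v_r]$ of points in $\mathcal L_1$ must be open on the left, since its left endpoint lies in $\mathcal D_2$.
- Their version of Theorem 2(c) formally includes $r=\alpha^*$, where neither $\beta_c^2$ nor $c/b$ is defined.

The proof in [HP] follows the maximizers of nested variational problems. It needs their existence, uniqueness and continuity, several strict concavity statements, and Jacobian computations. It also imports the analysis of the first critical curve from [HW] and estimates from the authors' supercritical paper. We need none of these. Three elementary lemmas lead to the comparison (9), from which the phase diagram is read off. One of the lemmas proves the required positivity of block frequencies, which is a hypothesis of the comparison lemma in [HP, §2.4].

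The following conclusions are also new:

- Theorem 1(d) for all $r>0$;
- the quadratic upper bounds in Theorem 2(a,b), where [HP] has only an $o(\delta)$ bound in (b), conditional on a concavity conjecture;
- analyticity in place of infinite differentiability in Theorem 2(d);
- Theorem 3.

These settle open problems (b), (d), (e) and the continuity part of (a) in [HP, §1.6]. The curve $\beta_\ell$ separates the sets $\mathcal L_1$ and $\mathcal L_2$. As in [HP], we do not claim that $f$ is non-analytic across it.

Linearizing a ratio is Dinkelbach's device [D], and the corresponding first-order condition appears in [HP, HP2]. The threshold $g$ below is the dual form of a criterion in [HW, Proposition 2.4.1]. The annealed bound, the use of a trial path, and convexity in $\beta$ also appear in [HW, HP].

## 2. Legendre transforms

For $|\theta|<\lambda$, put
$$\Lambda(\lambda,\theta)=\log\sum_{k\in\mathbb Z}e^{-\lambda(1+|k|)+\theta k}=\log\frac{e^{-\lambda}\sinh\lambda}{\cosh\lambda-\cosh\theta}.$$
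On $0\le\theta<\lambda$ this function increases to infinity and has $\partial_\theta^2\Lambda>0$. Let $\theta_\lambda(w)$ be its inverse. The slope $\partial_\theta\Lambda$ equals $1$ at $\theta=\log\cosh\lambda$. Define
$$h(\lambda)=\Lambda(\lambda,0)=-\lambda+\log\coth(\lambda/2),$$
$$g(\lambda)=\Lambda(\lambda,\log\cosh\lambda)=-\lambda+\log(2\coth\lambda),$$
$$K(\lambda)=g(\lambda)-\log\cosh\lambda=\log\frac4{e^{2\lambda}-1}.$$
Then $h<g$, $\ h',g'<-1$ and $K'<-2$. Finally, put
$$\Gamma(\lambda,w)=\begin{cases}0,&w\le g(\lambda),\\ w-\theta_\lambda(w)-K(\lambda),&w\ge g(\lambda).\end{cases}$$
The second expression is analytic for $w>h(\lambda)$. It and its $w$-derivative $1-1/\partial_\theta\Lambda$ vanish at $w=g(\lambda)$, and its second derivative is positive. Hence
$$\Gamma(\lambda,w)\asymp(w-g(\lambda))_+^2,\qquad \partial_w\Gamma>0\ \text{ for }w>g(\lambda).\tag{3}$$

**Lemma 1.** For $\lambda>0$ and $w\in\mathbb R$,
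$$\sup_{\mu\ge1}\mu(\hat\kappa(\mu)-\lambda)=h(\lambda),\qquad\sup_{a\ge2}a(\kappa(a,1)-\lambda)=K(\lambda),\tag{4}$$
$$\sup_{0\le b\le1,\ a\ge1+b}\{(1-b)w+a(\kappa(a,b)-\lambda)\}=K(\lambda)+\Gamma(\lambda,w).\tag{5}$$
The first supremum is attained at $\mu=-h'(\lambda)=1+1/\sinh\lambda$.

*Proof.* A path with $m$ horizontal steps is a sequence of vertical stretches $k_0,\dots,k_m\in\mathbb Z$. Make these i.i.d. with law $e^{-\lambda(1+|k|)+\theta k-\Lambda}$. Every $n$-step path ending at height $y$ then has probability $e^{-\lambda(n+1)+\theta y-(m+1)\Lambda}$. The total probability is at most one, so
$$\mu(\hat\kappa(\mu)-\lambda)\le h(\lambda),\qquad a(\kappa(a,b)-\lambda)\le b\Lambda(\lambda,\theta)-\theta.\tag{6}$$

Equality holds when the length and the final height take their mean values. In the first bound this means $\mu=-h'(\lambda)$. In the second it means $\theta>0$, $b=1/\partial_\theta\Lambda$ and $a=-b\,\partial_\lambda\Lambda$. Indeed, by the local limit theorem, the prescribed length and height then have probability of order $1/L$. Confinement to $(-L,L]$ has no exponential cost: some cyclic shift of the stretches keeps all heights at most $L$, and reaching $-L$ against a positive drift is exponentially unlikely.

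Taking $\theta=0$ and $\theta=\log\cosh\lambda$ gives (4). For (5), choose $\theta>0$ with $\Lambda=\max(w,g(\lambda))$. By (6), every term is at most $\Lambda-\theta=K+\Gamma$. Equality holds at $b=1/\partial_\theta\Lambda\le1$, because either $w=\Lambda$ or $b=1$. ∎

The monomer disorder enters only through
$$\Phi(\lambda)=\Phi(r,\beta,\lambda)=\sup_{\mu\ge1}\mu(\phi(\mu)-\lambda),\qquad\lambda>0.$$

**Lemma 2.** The function $\Phi$ is finite, jointly convex and locally Lipschitz. It satisfies $\Phi\ge h$, with equality for $\beta\le\log(1+\sqrt{1-e^{-r}})$. Also $\Phi\ge\beta/4-2\lambda$.

*Proof.* For an $n$-step path, $-H$ is a sum of at most $n$ independent variables in $[-\alpha,\alpha]$ with nonpositive means. By Hoeffding's bound, its expected maximum over $N$ paths is at most $\alpha\sqrt{2n\log N}$. Thus $\phi\le\hat\kappa+\alpha\sqrt{2\hat\kappa}$. By (6), $\hat\kappa(\mu)\to0$ as $\mu\to\infty$. So, locally in $(r,\beta,\lambda)$, the supremum may be restricted to bounded $\mu$. The first claim follows because $\phi$ is convex and uniformly Lipschitz in $(r,\beta)$.

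A path ending at height $0$ has a cyclic shift with nonnegative heights. Lifting this shift by one unit costs two steps and puts every step in oil. Applying this to the paths of Lemma 1 with $\mu=-h'(\lambda)$ gives $\Phi\ge h$.

For $-s\le\beta\le\log(1+\sqrt{1-e^{-r}})$ we have $(e^{-\alpha}+e^\beta)/2\le1$. Jensen's inequality then gives $\phi\le\hat\kappa$, and so $\Phi=h$.

For the last bound, start with UR and end with RD. In between, read the monomers in groups of four. Use DRUR if the second monomer of the group is $B$, and URDR otherwise. Half the steps are horizontal, and each group contributes $\beta/2$ to $-H$ on average. So $\phi(2)\ge\beta/8$. ∎

As a function of $\beta$, therefore, $\Phi$ is convex, equals its minimum $h(\lambda)$ on $[-s,0]$, and tends to infinity. For $\tau\ge h(\lambda)$ we may define $\hat\beta$ by
$$\Phi(r,\beta,\lambda)\le\tau\iff\beta\le\hat\beta(r,\lambda,\tau).$$
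It satisfies $\hat\beta\ge\log(1+\sqrt{1-e^{-r}})$. It is upper semicontinuous because it is locally bounded and $\{\Phi\le\tau\}$ is closed.

If $\tau>h(\lambda)$, convexity forces $\Phi$ to cross the level $\tau$ with positive slope. The strict inequalities on either side of the crossing persist under small changes of $(r,\lambda,\tau)$. Hence
$$\tau>h(\lambda)\ \Longrightarrow\ \hat\beta\text{ is positive and continuous there, and }\ \Phi(r,\hat\beta+\delta,\lambda)-\tau\asymp\delta.\tag{7}$$

## 3. Optimal paths meet interfaces

The next proof is a local modification argument, in the spirit of van den Berg and Kesten [BK].

**Lemma 3.** (a) $\eta\ge\frac12p^3q^3(1-\rho^*)>0$.

(b) If $u_{AB}$ is a largest entry of $(u_{kl})$, then $\langle u,\rho\rangle=\sum u_{kl}\rho_{kl}$ has a maximizer in $\mathcal R$ with $\rho_{AB}\ge pq/2$.

*Proof.* Give a step of type $kl$ the weight $u_{kl}$. Let $T(v)$ be the largest weight of a path from $v$ to level $n$. Let $\gamma$ be the optimal path from the origin, with ties broken by an independent fair coin at each vertex. Let $\rho^n$ be its expected type frequencies.

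Concatenating such paths uses fresh levels each time, so $\rho^n\in\mathcal R$ by the law of large numbers. By the bounded differences inequality, applied level by level, $T(0)/n-\langle u,\rho^n\rangle\to0$ almost surely. Thus $\max_{\mathcal R}\langle u,\rho\rangle\le\limsup_n\langle u,\rho^n\rangle$, and some limit point of $(\rho^n)$ is a maximizer.

We use one observation. Suppose $\gamma$ visits $v$, and we change data only at the level of $v$ or later. If $T(x)-T(v)$ increases for no $x$ at that level, then $\gamma$ still visits $v$. Indeed, the set of optimal initial segments can only shrink, and it retains those ending at $v$.

(b) Suppose $v\in\gamma$, and let $y$ be a child of $v$ with the larger value of $T$. Make the edge to $y$ an $A$-edge, make the other edge a $B$-edge, and point the coin at $y$. This does not decrease $T(v)$, so $\gamma$ now leaves $v$ by an $AB$-step. Given all other data, these values have probability $pq/2$. Summing over $v$ gives $\rho^n_{AB}\ge pq/2$.

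(a) Take $u_{kl}=1_{\{k=A\}}$. Suppose $\gamma$ leaves $v$, at level at most $n-2$, by a $B$-edge. Then $t=T(v)$ is also the maximum of $T$ over the children of $v$. The maximum $m$ over its grandchildren is $t$ or $t-1$. In either case some child $y$ has $T(y)=t$ and has a child of value $m$. Let $z$ be the other child of $v$. Reset the data as follows:

- both edges out of $y$ are $A$, and both edges out of $z$ are $B$;
- $v\to y$ is $B$, $v\to z$ is $A$, and the coin at $v$ points to $y$.

Now $T(y)=T(v)=m+1$, while $T(z)\le m$ has not increased. So $T(v)$ has risen by $m+1-t\ge0$, and no value at its level has risen by more. Hence $\gamma$ leaves $v$ by a $BA$-step. Given all other data, the reset values have probability $\frac12p^3q^3$. Summing over $v$ gives $\rho^n_{BA}\ge\frac12p^3q^3(1-\rho^n_A-1/n)$.

In both cases, pass to a maximizing limit point. ∎

## 4. One comparison formula

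Let $w$ be one of the four functions $-\infty,h,g,\Phi$ of $\lambda$. Put $\Gamma_w(\lambda)=\Gamma(\lambda+s,w(\lambda))$ and
$$P_w(\lambda)=\max_{\rho\in\mathcal R}\big\{\rho_AK(\lambda)+(1-\rho_A)K(\lambda+s)+\rho_{BA}\Gamma_w(\lambda)\big\}.\tag{8}$$
Define $P$ like $P_\Phi$, with the extra term $\rho_{AB}\Gamma(\lambda,\Phi(\lambda))$ inside the braces.

These functions are locally Lipschitz in $(r,\beta,\lambda)$. They tend to $+\infty$ as $\lambda\downarrow0$, since $\rho^*>0$. Their slopes in $\lambda$ are at most $-2$: the functions $h,g,\Phi$ have slopes at most $-1$, so each term of (5) has slope at most $-(1-b)-a\le-2$. Hence $P_w$ has a unique zero $f_w>0$, continuous in $(r,\beta)$, and
$$f_w-\lambda\asymp P_w(\lambda).$$
Likewise $P$ has a unique zero. We write $f_0$ for $f_{-\infty}$.

**Proposition.** We have $f_{\mathcal D_1}=f_0$, $\ f_{\mathcal D_2}=f_h$, $\ f_{\mathcal L_1}=f_\Phi$ and $P(f)=0$. In particular, $f_0\le f_h\le f_\Phi\le f$. For any $v,w\in\{-\infty,h,g,\Phi\}$,
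$$\boxed{\ f_w-f_v\asymp\Gamma_w(\lambda)-\Gamma_v(\lambda)\quad\text{both at }\lambda=f_v\text{ and at }\lambda=f_w.\ }\tag{9}$$

*Proof.* By (2), $f\le\lambda$ if and only if
$$\max_{\rho\in\mathcal R}\sum_{kl}\rho_{kl}\,\sup_{a\ge2}a(\psi_{kl}(a)-\lambda)\le0.$$
By (4), the inner suprema for $AA$ and $BB$ are $K(\lambda)$ and $K(\lambda+s)$. Once $a$ is free, the lengths $c$ and $a-c$ in (1) vary independently, and optimizing $c$ gives $b\,\Phi(\lambda)$. So by (5) the inner suprema for $BA$ and $AB$ are
$$K(\lambda+s)+\Gamma(\lambda+s,\Phi(\lambda))\quad\text{and}\quad K(\lambda)+\Gamma(\lambda,\Phi(\lambda)).$$
The condition is therefore $P(\lambda)\le0$, which proves $P(f)=0$. The other three identities follow in the same way. For $f_0$, note that the maximum in (8) is attained whenever $\rho_A=\rho^*$, because $K$ decreases.

Now view (8) as a function of the number $\Gamma_w(\lambda)\ge0$. It is convex with slope at most $1$. Its right slope at $0$ is at least $\eta$, which is positive by Lemma 3(a). All its slopes thus lie in $[\eta,1]$, and $P_w-P_v\asymp\Gamma_w-\Gamma_v$. Since
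$$f_w-f_v\asymp P_w(f_v)=P_w(f_v)-P_v(f_v),$$
we obtain (9) at $f_v$. Exchanging $v$ and $w$ gives it at $f_w$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**Step 1: compare $f_0$ with $f_h$.** The equation for $f_0$ is
$$\rho^*K(f_0)+(1-\rho^*)K(f_0+r/2)=0.$$
So $f_0$ is analytic in $r$, and differentiation gives $-\frac12<f_0'<0$. Put
$$d(r)=h(f_0)-g(f_0+r/2).$$
Since $h',g'<0$, we have $d'>0$. Moreover $d(0)<0$, and $d(r)\ge h(f_0(0))-g(r/2)\to\infty$. Let $\alpha^*$ be the zero of $d$. By (9) at $f_0$ and (3),
$$f_h-f_0\asymp d(r)_+^2\asymp(r-\alpha^*)_+^2.\tag{10}$$
Using (9) at $f_h$ instead, we get
$$h(f_h)>g(f_h+s)\iff r>\alpha^*.\tag{11}$$

**Step 2: compare $f_h$ with $f_\Phi$.** Put
$$\tau(r)=\max\{h(f_h),\,g(f_h+s)\},\qquad\beta_c(r)=\hat\beta(r,f_h,\tau(r)).$$
By (9) and (3),
$$f_\Phi>f_h\iff\Phi(f_h)>\tau(r)\iff\beta>\beta_c(r).\tag{12}$$
The properties of $\hat\beta$ give (b) and the upper semicontinuity in (c).

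**Step 3: compare $f_\Phi$ with $f_g$.** Put $\beta_\ell(r)=\hat\beta(r,f_g,g(f_g))$. It is positive and continuous by (7). Since $g(\lambda)\ge g(\lambda+s)$, we have $\Gamma_\Phi(\lambda)>\Gamma_g(\lambda)$ exactly when $\Phi(\lambda)>g(\lambda)$. Applying (9) at both points gives
$$\beta>\beta_\ell(r)\iff f_\Phi>f_g\iff\Phi(f_\Phi)>g(f_\Phi).\tag{13}$$
For $\beta\le\beta_\ell(r)$, the extra term in $P$ therefore vanishes at $f_\Phi$, and $f=f_\Phi$.

If $r>0$, then $\Gamma_g>\Gamma_h$, so $f_g>f_h$. At $\beta=\beta_\ell(r)$ we have $f_\Phi=f_g$, and (12) gives $\beta_\ell(r)>\beta_c(r)$. If $r=0$, then $\Gamma_g=\Gamma_h=0$, so $f_g=f_h$ and $\beta_\ell(0)=\beta_c(0)$.

Together with (10) and (12), this proves (a). It also shows that the points with $\beta_c<\beta\le\beta_\ell$ lie in $\mathcal L_1$.

**Step 4: the phase $\mathcal L_2$.** Let $r>0$, $\beta>\beta_\ell(r)$ and $\lambda=f_\Phi$. Let $u_{kl}$ be the coefficient of $\rho_{kl}$ in $P(\lambda)$. Then $u_{AB}>u_{AA}>u_{BB}$ by (13), and $u_{AB}\ge u_{BA}+s$ by (5).

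Lower $u_{AB}$ to $\max(u_{AA},u_{BA})$. The resulting maximum over $\mathcal R$ is at least $P_\Phi(\lambda)=0$. By Lemma 3(b), it is attained with $\rho_{AB}>0$. Restoring $u_{AB}$ gives $P(\lambda)>0$, that is, $f>f_\Phi$. This proves (d).

**Step 5: continuity on $[0,\alpha^*]$.** For $r<\alpha^*$ we have $f_h=f_0$ and
$$\tau(r)-h(f_0)=-d(r)\asymp\alpha^*-r.\tag{14}$$
So $\beta_c$ is continuous on $[0,\alpha^*)$ by (7).

For the endpoint, fix $\sigma\in(0,1)$ and put $\beta^*=\beta_c(\alpha^*)$, $\lambda^*=f_0(\alpha^*)$. For $r=\alpha^*-\varepsilon$, define $\tilde r,\tilde\lambda$ by
$$(r,\sigma\beta^*,f_0(r))=\sigma(\alpha^*,\beta^*,\lambda^*)+(1-\sigma)(\tilde r,0,\tilde\lambda).$$
Then $(\tilde r,\tilde\lambda)=(\alpha^*,\lambda^*)+O(\varepsilon)$, and $\Phi=h$ at both points on the right. By convexity of $\Phi$ and smoothness of $h$,
$$\Phi(r,\sigma\beta^*,f_0(r))\le\sigma h(\lambda^*)+(1-\sigma)h(\tilde\lambda)=h(f_0(r))+O(\varepsilon^2).$$
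By (14), this is below $\tau(r)$ for small $\varepsilon>0$, so $\beta_c(r)\ge\sigma\beta^*$. Letting $\sigma\uparrow1$ and using upper semicontinuity completes (c). ∎

### Proof of Theorem 2

(a) This is (10). Replacing $f_0$ by its quadratic Taylor polynomial costs $O(\delta^3)$.

In (b) and (c), let $\lambda=f_h(r)$ and $\Delta=\Phi(r,\beta_c(r)+\delta,\lambda)-\tau(r)$. By (9),
$$f_\Phi-f_h\asymp\Gamma(\lambda+s,\tau+\Delta)-\Gamma(\lambda+s,\tau).$$

(b) Here $f_h=f_0$ and $\tau=g(\lambda+s)>h(\lambda)$. So $f_\Phi-f_h\asymp\Delta^2\asymp\delta^2$ by (3) and (7).

(c) Here $\tau=h(\lambda)>g(\lambda+s)$ by (11), so $f_\Phi-f_h\asymp\Delta$ by (3). Since $\mu_r=-h'(\lambda)$ attains the first supremum in (4),
$$\Delta\ge\mu_r[\phi(r,\beta_c(r)+\delta;\mu_r)-\hat\kappa(\mu_r)].$$
To identify $\mu_r$, note that an optimizer for $f_{\mathcal D_2}$ also optimizes the linearized problem, whose value is $P_h(\lambda)=0$. It has $\rho_{BA}>0$ and $b>0$, since otherwise its value would be at most $P_{-\infty}(\lambda)<0$. So $c/b$ attains the first supremum in (4). Differentiating that identity in $\lambda$ gives $c/b=-h'(\lambda)$.

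(d) On $\mathcal D_2$ we have $g(f+s)<h(f)=\Phi(f)<g(f)$. Linearizing (2) with the assumed maximizer held fixed gives
$$\rho^*K(f)+(1-\rho^*)K(f+r/2)+\eta\,\Gamma(f+r/2,h(f))=0.$$
Near such a point the left side is analytic in $(r,f)$, with $f$-derivative at most $-2$. The analytic implicit function theorem applies. ∎

## 6. Supplement: proof of Theorem 3

By Theorem 1(c), it remains to prove lower semicontinuity at each $r_0\ge\alpha^*$. This follows from the next lemma with $\beta_0=\beta_c(r_0)$ and $\lambda_0=f_h(r_0)$, since $f_h$ is continuous and $\tau\ge h(f_h)$.

**Lemma 4.** Suppose $r_0>0$, $0<\beta<\beta_0$ and $\Phi(r_0,\beta_0,\lambda_0)=h(\lambda_0)$. Then $\Phi(r,\beta,\lambda)=h(\lambda)$ for all $(r,\lambda)$ near $(r_0,\lambda_0)$.

*Proof.* Give each vertical step the weight $t=e^{-\lambda}$ and each horizontal step the weight $x=e^{-\lambda-h(\lambda)}$. Then $t+x+xt=1$.

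**Excursion weights.** An *arch* consists of U, then a nonempty path from height $1$ to height $1$ staying at heights $\ge1$, then D. Let $k_\lambda(n)$ be the total weight of $n$-step arches. It is positive exactly for $n\ge3$. Put $G(z)=\sum k_\lambda(n)z^n$.

Split a possibly empty nonnegative path from height $0$ to height $0$ at its horizontal steps of height $0$. This gives the classical bargraph equation (see [BR])
$$1+\frac G{t^2z^2}=\frac{1+G}{1-xz(1+G)}.$$
Its solution is
$$2xzG=1-xz-t^2z^2-xt^2z^3-\sqrt{(1-z)Q(z)},$$
$$Q(z)=(1-t^2z^2)(1+xtz)(1+(t-x)z+xtz^2).$$
In particular $G(1)=t$. Since $|t-x|+xt<1$, the polynomial $Q$ has no zero in $|z|\le1$. So the coefficients of $\sqrt Q$ decay geometrically, locally uniformly in $\lambda$. Convolving them with those of $\sqrt{1-z}$ gives
$$n^{3/2}k_\lambda(n)\to\frac{\sqrt{Q(1)}}{4x\sqrt\pi}>0,$$
again locally uniformly. Consequently
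$$k_\lambda(n)/k_{\lambda_0}(n)\to1\quad\text{as }\lambda\to\lambda_0,\ \text{uniformly in }n\ge3.\tag{15}$$

A *cycle* is an arch followed by a nonempty path in water ending at height $0$. By reflection, the water pieces of length $n$ have total weight $k_\lambda(n+2)/t^2$. So all cycles together have weight $G(1)^2/t^2=1$.

**A reward per cycle.** Let $Y_n$ be the sum of $\operatorname{weight}(\pi)\,e^{-H(\pi)+uN(\pi)}$ over the $n$-step concatenations $\pi$ of cycles, where $N(\pi)$ counts the cycles. Put
$$F(r,\beta,\lambda,u)=\limsup_{n}n^{-1}\mathbb E\log Y_n .$$
This function is convex in $(r,\beta,u)$. We claim that
$$F(r,\beta,\lambda,0)\le0\iff\Phi(r,\beta,\lambda)=h(\lambda).\tag{16}$$

Any path ending at height $0$ becomes a concatenation of cycles on adding the prefix URDR and the suffix R. Hence $\Phi>h$ implies $F>0$.

Conversely, suppose $\Phi=h$. Joining paths by R-steps gives
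$$\mathbb E\log Z_{n,m}\le(n+1)\,\phi\Big(\frac{n+1}{m+1}\Big)+\alpha\le\lambda n+h(\lambda)m+O(1).$$
By bounded differences, the expected maximum of $\log Z_{n,m}-\mathbb E\log Z_{n,m}$ over admissible $m\le n$ is $O(\sqrt{n\log n})$. At $u=0$ we have $Y_n\le\sum_mZ_{n,m}e^{-\lambda n-h(\lambda)m}$, so $F\le0$. This proves (16).

**Conclusion.** Define $u_0>0$ by $e^{-u_0}=(1+e^{-r_0/2})/2$. At parameters $(\tilde r,0)$ with $\tilde r\ge r_0/2$, each water piece has $\mathbb Ee^{-H}\le e^{-u_0}$. With $u=u_0$, the mean $\mathbb EY_n$ is then at most a renewal probability. Jensen's inequality gives $F(\tilde r,0,\lambda_0,u_0)\le0$. By (16), also $F(r_0,\beta_0,\lambda_0,0)\le0$.

Take the convex combination of these two points with weights $1-\sigma$ and $\sigma=\beta/\beta_0$. This gives
$$F(r,\beta,\lambda_0,(1-\sigma)u_0)\le0\quad\text{for all }r\text{ near }r_0.$$
The energy depends only on the lengths of the arches and water pieces. By (15), changing $\lambda_0$ to a nearby $\lambda$ multiplies the total weight at given lengths by at most $e^{(1-\sigma)u_0}$ per cycle. Thus $F(r,\beta,\lambda,0)\le0$, and (16) finishes the proof. ∎
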